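\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\hh}{{\mathbf h}}
\newcommand{\mm}{{\mathbf m}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\inter}{int}

\begin{document}

\title{A wavelet theory for global fields and their unit groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
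\keywords{wavelet, multiresolution analysis, adeles, $S$-units, composite dilations}
\subjclass[2020]{Primary: 42C40; Secondary: 11R56, 43A70, 46L80}

\begin{abstract}
Let $K$ be a global field, and let $K_S$ be the restricted product of its
completions over a set $S$ of places containing the archimedean ones.
We study wavelet bases of $L^2(K_S)$ whose translations are the
$S$-integers and whose dilations are generated by the $S$-units and one
further element $a$. For finite $S$ and an $S$-integer $a$ of norm $q>1$, we
construct a multiresolution analysis with one Schwartz--Bruhat scaling
function and $q-1$ band-limited Schwartz--Bruhat wavelets. For a
torsion-free group of units of finite index, an orthonormal basis with
$N$ Schwartz--Bruhat generators exists if and only if $q-1$ divides $N$.
In particular, there is a single Meyer wavelet on $\R\times\Q_p$ for odd $p$,
and one on $\R^2$ whose basis is invariant under a hyperbolic integer matrix.
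For infinite $S$, no wavelets are Schwartz--Bruhat, and square integrable
wavelets exist exactly when the reciprocal norms of the primes in $S$
have a finite sum.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The field $\Q_p$ has no lattice, so a wavelet theory for it needs a
substitute for integer translations. Kozyrev \cite{Koz02} (2002) used
coset representatives, and obtained Haar wavelets. For these translations,
every band-limited orthonormal wavelet basis is a modification of the Haar
basis, see \cite{ES15} (2015). J.~J.~Benedetto and R.~L.~Benedetto
\cite{BB04} (2004) replaced translations by a group of Fourier multipliers.
They obtained single wavelets by the method of wavelet sets, cf.\
\cite{DLS97} (1997), and they proposed a wavelet theory on the adeles as a
tool for number theory. Adelic bases were later built in \cite{KKS12} (2012)
as infinite tensor products of Haar bases. These have infinitely many generators,
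and they treat each place separately.

The lattice reappears when the archimedean places are included, since the
ring $\OO_S$ of $S$-integers is a lattice in $K_S$. The new difficulty is
the unit group $\OO_S^\times$. It is infinite when $S$ has at least two elements.
A basis must be invariant under it in order to
descend to $K_S/\OO_S^\times$, the space on which Connes' semilocal trace
formula is formulated, see \cite{Con99} (1999). The units act hyperbolically,
and so the usual constructions for one expansive dilation do not apply.

For one expansive dilation of $\R^n$, smooth band-limited wavelets were
constructed in \cite{Mey90} (1990), \cite{BS02} (2002), and
\cite{Bow25} (2025). For an integer dilation $A$, the number of well-localized generators
is divisible by $|\det A|-1$; see \cite{Lem94} (1994), \cite{Aus95} (1995),
and the survey \cite{BR19} (2019). Systems that also use a group of unimodular
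matrices are the wavelets with composite dilations of \cite{GLLWW06} (2006).
When that group is infinite, the published bases that we know have
discontinuous Fourier transforms, e.g., \cite{GLLWW06} and \cite{FM15} (2015),
and for shear groups there are no well-localized scaling functions, see
\cite{Hou12} (2012). Meyer wavelets for several dilations acting on separate
coordinates appear in \cite{OP08} (2008).

\subsection{Results}

Let $S$ be finite, let $E$ have finite index in $\OO_S^\times$, and let
$a\in\OO_S$ have norm $q>1$. We consider the systems
\[
 \{q^{j/2}\psi_i(a^jux-\gamma):\ 1\le i\le N,\ j\in\Z,\ u\in E,\ \gamma\in\OO_S\}.
\]
Theorem~\ref{thm:MRA} gives a multiresolution analysis (MRA) for these
systems. It has a single Schwartz--Bruhat scaling function, whose translates by $\OO_S$
and dilates by $E$ are all orthonormal, and it has $N=q-1$ band-limited
Schwartz--Bruhat wavelets. We do not assume that $a$, or any unit multiple of
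$a$, is expansive. When $q=2$ we obtain a single wavelet, as the method of
wavelet sets does, but with rapid decay.

Theorem~\ref{thm:count} shows that this number of generators is optimal.
If $E$ is torsion-free, the possible values of $N$ for Schwartz--Bruhat
generators are exactly the multiples of $q-1$. In the classical case,
$N/(q-1)$ is the rank of a vector bundle. Here it is the trace of a projection over
the $C^*$-algebra of $\OO_S\rtimes E$, and its integrality comes from
the Baum--Connes conjecture for that group.

Theorem~\ref{thm:infinite} treats infinite $S$, including the full adele ring.
Schwartz--Bruhat functions then never generate a wavelet frame.
For the full unit group, wavelets in $L^2$ exist if and only if
$\sum_{v\in S}1/q_v<\infty$, where $q_v$ is the norm of the prime $v$.
Thus, well-localized wavelets exist for finite $S$, wavelet sets survive for
sparse infinite $S$, and nothing survives on the full adele ring.

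Section~\ref{sec:ex} contains examples, and it derives an orthonormal wavelet
basis for Connes' semilocal space. We claim no novelty when $E$ is trivial and
$S$ is archimedean. We do not determine the least $N$ when $E$ has torsion,
and for finite $S$ we do not treat non-integral $a$.

Two of our tools are adapted from earlier work. The infinite product of
Subsection~\ref{ssec:alg} is the usual cascade, e.g., \cite{Dau92}, with
operator-valued filters. Viewing wavelet spaces as projective modules is the
idea of \cite{PR04}. The main new step is a low-pass filter that
moves all of $\ell^2(E)$ into one prescribed family of lines in a bounded
number of steps. It rests on the product formula.

\subsection{Prerequisites and notation}

$K$ is a global field, and $S$ is a nonempty set of places containing
the archimedean ones. $G=K_S$ is the restricted product of the completions $K_v$,
$v\in S$, and $\Gamma=\OO_S$ is a lattice in $G$. If $S$ contains all places,
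then $G$ is the adele ring and $\Gamma=K$. We write $|\cdot|_v$ for the normalized
absolute values and $|\xi|=\prod_{v\in S}|\xi_v|_v$. Multiplication by
$d\in K_S^\times$ has modulus $|d|$.

A standard character $\chi$ identifies $\Gh$ with $K_S$. The annihilator
$\Lambda=\Gamma^\perp$ is then a fractional ideal, and the product formula gives
\begin{equation}\label{eq:prod}
 \inf\{|\lambda|:0\ne\lambda\in\Lambda\}>0,\qquad |u|=1\ \text{ for }u\in\OO_S^\times .
\end{equation}
We set $T=\Gh/\Lambda$ and write $[\xi]$ for the image of $\xi$ in $T$.
Haar measure $\nu$ on $\Gh$ is normalized so that $T$ has measure $1$, and
Haar measure on $G$ so that the Fourier transform is unitary. The group
$\OO_S^\times$ is discrete and cocompact in $\{x\in K_S^\times:|x|=1\}$.
These facts are in \cite{Wei74}.

$\cS(G)$ is the Schwartz--Bruhat space. For finite $S$, a function is
\emph{smooth} if it is $C^\infty$ in the archimedean variables and locally
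constant in the others. A function on $T$ is smooth if its lift to $\Gh$ is.

\section{Wavelets for rings of $S$-adeles}

\subsection{Translations and dilations}

For $\psi\in L^2(G)$, $d\in K_S^\times$, and $\gamma\in\Gamma$, set
$\psi_{d,\gamma}(x)=|d|^{1/2}\psi(dx-\gamma)$. Then
\begin{equation}\label{eq:FT}
 \widehat{\psi_{d,\gamma}}(\xi)=|d|^{-1/2}\,\overline{\chi(\gamma d^{-1}\xi)}\,
 \widehat\psi(d^{-1}\xi).
\end{equation}

\begin{definition}
Let $D$ be a countable subgroup of $K_S^\times$. The set $\{\psi_1,\dots,\psi_N\}$ is a
\emph{set of wavelet generators} for $D$ if the system
$\{(\psi_i)_{d,\gamma}:1\le i\le N,\ d\in D,\ \gamma\in\Gamma\}$
is an orthonormal basis (ONB) for $L^2(G)$.
\end{definition}

The following inequality of Calder\'on type is standard.

\begin{lemma}\label{lem:cald}
If $\{\psi_{d,\gamma}\}$ is a Bessel system with bound $A$, then
$\sum_{d\in D}|\widehat\psi(d^{-1}\xi)|^2\le A$ almost everywhere.
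\end{lemma}

\begin{proof}
Let $D'\subseteq D$ be finite. Let $\widehat f$ be bounded and supported in a set that injects
into $\Gh/d\Lambda$ for every $d\in D'$. By \eqref{eq:FT} and Parseval's formula on
$\Gh/d\Lambda$,
$\sum_\gamma|\langle f,\psi_{d,\gamma}\rangle|^2
=\int|\widehat f(\xi)|^2|\widehat\psi(d^{-1}\xi)|^2\,d\xi$.
Sum over $D'$, and then vary $f$ and $D'$.
\end{proof}

From now until Section~\ref{sec:inf}, $S$ is finite,
$E$ has finite index in $\OO_S^\times$, $a\in\OO_S$ is a nonzero non-unit,
$q=|a|=[\Gamma:a\Gamma]\ge2$, and $D=\{a^ju:j\in\Z,\ u\in E\}$.
Multiplication by $a$ is a $q$-to-$1$ open map of $T$ onto itself, and $E$ acts on $T$
by automorphisms.

\subsection{Lattice points in boxes}

A \emph{box} is a product $\prod_{v\in S}Q_v$ of closed balls with arbitrary centers
and positive radii. The next lemma is classical. What matters is that its constant
does not depend on the shape of the box.

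\begin{lemma}\label{lem:box}
There is $c\ge1$ such that every box $Q$ satisfies
$\#(Q\cap\Lambda)\le c(1+\nu(Q))$, and also $\#(Q\cap\Lambda)\ge\nu(Q)/c$
if $\nu(Q)\ge c$.
\end{lemma}

\begin{proof}
For $\xi,\xi'\in Q$, the number $|\xi-\xi'|$ is at most a constant times $\nu(Q)$.
By \eqref{eq:prod}, a box of sufficiently small volume therefore contains at most one point
of $\Lambda$. By Minkowski's theorem, a box $Q$ of sufficiently large volume
centered at $0$ contains some $\lambda\in\Lambda\setminus\{0\}$.
Now $\Lambda\supseteq\lambda\OO_S$, and $\OO_S$ has a bounded fundamental domain.
Thus, after the radii of $Q$ are multiplied by a fixed constant, every translate
of $Q$ meets $\Lambda$. Both estimates follow by subdividing one factor of a general box.
\end{proof}

\subsection{Low frequencies}\label{ssec:low}

Fix $v_1\in S$, and set
\[
 Y=\{\xi\in\Gh:\xi_v\ne0\text{ for all }v\ne v_1\},\qquad
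 Y(r)=\{\xi\in Y:|\xi|\le r\}.
\]
$Y$ is open and has null complement. By Dirichlet's unit theorem, $E$ acts properly and
cocompactly on $\prod_{v\ne v_1}K_v^\times$. Hence $E$ acts properly on $Y$,
and each $Y(r)$ is compact modulo $E$. The sets $Y(r)$ will play the role of
small balls about the origin.

Choose $b>0$ and a nonempty open set
\[
 B\subseteq\{\xi:3b/4<|\xi|<b\}
\]
whose closure is a compact subset of $K_S^\times$ with pairwise disjoint $E$-translates.
The open set $Y\setminus\bigcup_{u\ne1}u\overline B$ meets every $E$-orbit in $Y$.
Normalizing a suitable nonnegative function supported in it, we obtain
$h\in C_c^\infty(Y)$ with $h\ge0$ and
\begin{equation}\label{eq:h}
 \sum_{u\in E}h(u^{-1}\xi)^2=1\ \text{ on }Y(3b/2),\qquad h=1\ \text{ on }B .
\end{equation}
Let $C=Y(3b/2)\cap\supp h$. This set is compact and contains $B$.

For $z\in K_S^\times$, the triple $(|z|b,\ zB,\ h(z^{-1}\cdot))$ has the same properties
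as $(b,B,h)$. We call this change a \emph{rescaling}.
A \emph{chain} is a sequence $t_0,t_1,\dots,t_n$ in $T$ with $at_j=t_{j-1}$.

\begin{lemma}\label{lem:steer}
After a rescaling, $C$ injects into $T$, and every $t\in T$ begins a chain
$t=t_0,\dots,t_n$ with $n\ge1$, $t_n\in[B]$, and $t_j\notin[C]$ for $1\le j<n$.
\end{lemma}

\begin{proof}
Take boxes $B_0\subseteq B$ and $Q\supseteq C$, and rescale them together with $B$ and $C$.
The ratio $\beta=\nu(B_0)/\nu(Q)$ is unchanged by rescaling. Fix $J\ge1$ with
$8c^3q^{-J}<\beta$, where $c$ is from Lemma~\ref{lem:box}. Rescale so that
$Q$ lies in a small neighborhood of $0$. Then $\varepsilon=\nu(Q)$ is as small as we wish, and
the set $U=\bigcup_{j=0}^Ja^jQ$ satisfies $(U-U)\cap a^{-1}\Lambda=\{0\}$.
In particular, $U$ injects into $T$, and each point of $T$ has at most one preimage under
$a$ in $[U]$. Since $q\ge2$, we may begin any chain with a step to a point outside $[U]$.
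It therefore suffices to treat $t\notin[U]$.

If $P\subseteq Q$ is a box and $t'\in T$, then the solutions $s\in[P]$ of $a^js=t'$
correspond to the points of a coset of $\Lambda$ in the box $a^jP$.
Lemma~\ref{lem:box} counts them. Choose $n$ with
$\varepsilon^{-2}\le q^n<q\varepsilon^{-2}$. At least $\beta q^n\varepsilon/c$ chains of
length $n$ lead from $t$ to $[B_0]$. We bound the number of these with $t_j\in[C]$.

For $1\le j<J$ there are none, since $t=a^jt_j\notin[U]$. For $n-J<j<n$ there are
none either. Indeed, $t_j$ is then the image of a point $\xi\in a^{n-j}B_0\subseteq U$,
and $|\xi|>3b/2$, so that $\xi\notin C$. For $J\le j\le n-J$ there are at most
$c^2(1+q^j\varepsilon)(1+q^{n-j}\varepsilon)$. The sum of these bounds is at most
$c^2(n+4q^{n-J}\varepsilon+nq^n\varepsilon^2)$. The proportion of chains that
meet $[C]$ at an intermediate step is thus at most
\[
 \frac{c^3}{\beta}\bigl(2n\varepsilon+4q^{-J}\bigr).
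\]
Since $n=O(\log(1/\varepsilon))$, this is less than $1$ for small $\varepsilon$.
\end{proof}

We fix such a rescaling from now on. Write $\ell^2=\ell^2(E)$, with standard basis
$\{\delta_e\}$, and define
\[
 \hh(\xi)=\bigl(h(e^{-1}\xi)\bigr)_{e\in E}\in\ell^2,\qquad \xi\in Y(3b/2).
\]
For fixed $t\in T$, the vectors $\hh(\xi)$ with $[\xi]=t$ are orthonormal.
They have norm $1$ by \eqref{eq:h}, and they have disjoint supports because $C$ injects into $T$.
Let
\[
 \cZ(t)=\overline{\operatorname{span}}\,\{\hh(\xi):\xi\in Y(b),\ [\xi]=t\}\subseteq\ell^2 .
\]

\section{The construction of a multiresolution analysis}

\subsection{Scalar filters}

\begin{lemma}\label{lem:scalar}
There are $m_0,\dots,m_{q-1}\in C^\infty(T)$ and an integer $k\ge0$ with the following properties.

\emph{a.} For each $t\in T$, the $q\times q$ matrix $(m_i(s))$, where $0\le i<q$ and $as=t$, is unitary.

\emph{b.} $m_0\ge0$, and $m_0=0$ on $[C]\setminus[B]$.

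\emph{c.} Every chain $t_0,\dots,t_{k+1}$ with $m_0(t_j)\ne0$ for all $j\ge1$ meets $[B]$.
\end{lemma}

\begin{proof}
Let $O=(T\setminus[C])\cup[B]$, $O_0=[B]$, and $O_{j+1}=O_j\cup(O\cap aO_j)$.
These are open subsets of $O$. By Lemma~\ref{lem:steer} the increasing sets $aO_j$ cover $T$,
and so $aO_k=T$ for some $k$. By downward induction, choose compact sets $F_j\subseteq O_j$ with
\[
 T=a(\inter F_k),\qquad F_{j+1}\subseteq\inter F_j\cup a(\inter F_j).
\]
Let $\rk(t)$ be the least $j$ with $t\in F_j$, or $k+1$ if there is none. Set
\[
 O'=\{s\in O:as\in[B]\}\ \cup\ \bigcup_{j=0}^k\{s\in\inter F_j:as\notin F_0\cup\dots\cup F_j\}.
\]
This is an open subset of $O$. A point of rank $j+1$ lies in $a(\inter F_j)$, and a point of rank $0$
lies in $[B]$. Hence $aO'=T$. If $s\in O'$ and $as\notin[B]$, then $\rk(s)<\rk(as)$.

Choose a smooth $f\ge0$, supported in $O'$, that is positive somewhere on each fiber of $a$.
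Normalize it to obtain $m_0$ with $\sum_{as=t}m_0(s)^2=1$. Property \emph{b} is clear.
Property \emph{c} holds because the rank decreases along the chain until $[B]$ is reached.

Let $\gamma_0=0,\gamma_1,\dots,\gamma_{q-1}$ represent $\Gamma/a\Gamma$, and put
$e_i(s)=q^{-1/2}\chi(\gamma_is)$. These functions form an ONB on each fiber of $a$.
Using the inner product on the fiber, define for $i\ge1$
\[
 m_i=e_i-\frac{\langle e_i,m_0\rangle}{1+\langle e_0,m_0\rangle}\,(e_0+m_0).
\]
These are smooth, since $\langle e_0,m_0\rangle>0$. The reflection along $e_0+m_0$ sends
$e_0$ to $-m_0$ and $e_i$ to $m_i$, which proves \emph{a}.
\end{proof}

\subsection{The algorithm}\label{ssec:alg}

The filter $m_0$ leads every point to $[B]$, but it vanishes at low frequencies.
We now correct it there by a rotation, which mixes the coordinates of $\ell^2$.

For $t\in T$ let $\mathcal E(t)=\bigoplus_{as=t}\ell^2$, and define
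$\mm_i(t):\ell^2\to\mathcal E(t)$ by
\[
 (\mm_i(t)x)(s,e)=m_i(e^{-1}s)\,x(e).
\]
By Lemma~\ref{lem:scalar}a, applied at each point $e^{-1}t$, the map
$(\mm_0(t),\dots,\mm_{q-1}(t))$ is unitary from $(\ell^2)^q$ onto $\mathcal E(t)$.

For $\xi\in Y(3b/2)$ with $[\xi]=t$, let $x_\xi=\mm_0(t)\hh(\xi)$. Let $y_\xi$ be the vector
$\hh(a^{-1}\xi)$, placed in the summand of $\mathcal E(t)$ indexed by $[a^{-1}\xi]$.
Each of the families $\{x_\xi\}$ and $\{y_\xi\}$ is orthonormal.
Since $|a^{-1}\xi|\le3b/4$, Lemma~\ref{lem:scalar}b gives
$m_0([e^{-1}a^{-1}\xi])\,h(e^{-1}a^{-1}\xi)=0$ for all $e$. That is,
\begin{equation}\label{eq:perp}
 y_\xi\perp\ran\mm_0(t).
\end{equation}

Let $\theta(\xi)=\theta_0(|\xi|)$, where $\theta_0$ is $C^\infty$, equals $\pi/2$ on $[0,b]$,
and is supported in $[0,3b/2)$. The function $\theta$ is smooth and $E$-invariant.
Let $W(t)$ be the unitary operator on $\mathcal E(t)$ given by
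\[
 x_\xi\mapsto\cos\theta(\xi)\,x_\xi+\sin\theta(\xi)\,y_\xi,\qquad
 y_\xi\mapsto-\sin\theta(\xi)\,x_\xi+\cos\theta(\xi)\,y_\xi ,
\]
and by the identity on the orthogonal complement of all these vectors. For $s\in T$, define
$M_i(s):\ell^2\to\ell^2$ to be the component of $W(as)\mm_i(as)$ in the summand $s$.

Finally, we define linear functionals on $\ell^2$, indexed by $\xi\in\Gh$. Let
$\Phi_0(\xi)x=\sin\theta(\xi)\langle x,\hh(\xi)\rangle$ for $\xi\in Y(3b/2)$, and let
$\Phi_0(\xi)=0$ otherwise. Set
\begin{equation}\label{eq:cascade}
 \Phi_{n+1}(\xi)=\Phi_n(a^{-1}\xi)\,M_0([a^{-1}\xi]).
\end{equation}
With $k$ from Lemma~\ref{lem:scalar}, the output of the algorithm is
\begin{equation}\label{eq:output}
 \Phi=\Phi_{k+2},\qquad \Psi_i(\xi)=\Phi(a^{-1}\xi)\,M_i([a^{-1}\xi]),
\end{equation}
together with the functions $\varphi,\psi_1,\dots,\psi_{q-1}$ given by
$\widehat\varphi(\xi)=\Phi(\xi)\delta_1$ and $\widehat\psi_i(\xi)=\Psi_i(\xi)\delta_1$.

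\subsection{Validity of the algorithm}

For $\xi\in Y(b)$ with $[\xi]=as$, we have $\theta(\xi)=\pi/2$, and therefore
\begin{equation}\label{eq:shift}
 M_0(s)\hh(\xi)=
 \begin{cases}\hh(a^{-1}\xi)&\text{if }[a^{-1}\xi]=s,\\0&\text{otherwise.}\end{cases}
\end{equation}
In particular, $M_0(s)\cZ(as)\subseteq\cZ(s)$. The following lemma says that every vector
enters these spaces in bounded time.

\begin{lemma}\label{lem:capture}
For every chain $t_0,\dots,t_{k+2}$, the range of $M_0(t_{k+2})\cdots M_0(t_1)$ lies in
$\cZ(t_{k+2})$.
\end{lemma}

\begin{proof}
By \eqref{eq:perp}, $W(t_0)\mm_0(t_0)x$ is the sum of a vector in $\ran\mm_0(t_0)$ and a
vector in the closed span of the $y_\xi$. Thus, modulo $\cZ(t_1)$, the vector $M_0(t_1)x$ is
supported on those $e$ with $m_0(e^{-1}t_1)\ne0$. It suffices to follow $\delta_e$, for one such $e$,
from $t_1$ onward.

Suppose that $m_0(e^{-1}t_j)\ne0$. By Lemma~\ref{lem:scalar}b there are two cases.
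If $e^{-1}t_j=[\eta]$ with $\eta\in B$, then $\delta_e=\hh(e\eta)\in\cZ(t_j)$, and we are done.
If $e^{-1}t_j\notin[C]$, then $\delta_e$ is orthogonal to every $\hh(\xi)$ with $[\xi]=t_j$.
In that case $W(t_j)$ fixes $\mm_0(t_j)\delta_e$, and so
$M_0(t_{j+1})\delta_e=m_0(e^{-1}t_{j+1})\delta_e$. Either this vector is zero, or we may repeat the argument.
By Lemma~\ref{lem:scalar}c, applied to the chain $e^{-1}t_1,\dots,e^{-1}t_{k+2}$,
the second case cannot persist to the end.
\end{proof}

\begin{theorem}\label{thm:MRA}
Let $S$ be finite, let $E$ have finite index in $\OO_S^\times$, and let $a\in\OO_S$ satisfy
$q=|a|>1$. The functions $\varphi,\psi_1,\dots,\psi_{q-1}$ lie in $\cS(G)$ and have the
following properties.

\emph{a.} $\{\varphi_{u,\gamma}:u\in E,\ \gamma\in\Gamma\}$ is an ONB for its closed span $V_0$.

\emph{b.} The spaces $V_j=\{f(a^j\cdot):f\in V_0\}$ increase with $j$. Their union is dense in
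$L^2(G)$, and their intersection is $\{0\}$.

\emph{c.} $\{(\psi_i)_{u,\gamma}:1\le i<q,\ u\in E,\ \gamma\in\Gamma\}$ is an ONB for $V_1\ominus V_0$.

\emph{d.} $\widehat\varphi\in C_c^\infty(Y)$ and $\widehat\psi_i\in C_c^\infty(K_S^\times)$.

\noindent In particular, $\{\psi_1,\dots,\psi_{q-1}\}$ is a set of wavelet generators for $D$.
\end{theorem}

\begin{proof}
{\em i.} We first check smoothness. The entries of $M_i(s)$ have the form
\begin{equation}\label{eq:band}
 \langle M_i(s)\delta_{e'},\delta_e\rangle=M_{i,\,e^{-1}e'}(e^{-1}s),
\end{equation}
where $M_{i,u}\in C^\infty(T)$ and only finitely many $M_{i,u}$ are nonzero.
This is clear for $\mm_i$. To treat the correction, expand $W-1$ in the rank one operators formed from
$x_\xi$ and $y_\xi$. The entry in position $(e,e')$ of each resulting term is a sum of products
$f(e^{-1}\xi)\,g(e'^{-1}\xi)$ with fixed $f,g\in C_c^\infty(Y)$, possibly multiplied by
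$m_0(e^{-1}s)$. The sum runs over the $\xi$ with $[\xi]=as$, or over those with $[a^{-1}\xi]=s$.
It is locally finite, and hence it is a smooth function of $e^{-1}s$.
Since $E$ acts properly on $Y$, it vanishes for all but finitely many values of $e^{-1}e'$.

Now $\Phi_0(\xi)\delta_e=f_0(e^{-1}\xi)$, where $f_0=h\sin\theta\in C_c^\infty(Y)$.
By \eqref{eq:cascade} and \eqref{eq:band}, $\Phi_n(\xi)\delta_e=f_n(e^{-1}\xi)$, where
\[
 f_{n+1}(\xi)=\sum_{u\in E}f_n(ua^{-1}\xi)\,M_{0,u}([ua^{-1}\xi]).
\]
The same computation applies to $\Psi_i$. Thus $\widehat\varphi,\widehat\psi_i\in C_c^\infty(Y)$, and
\begin{equation}\label{eq:entries}
 \Phi(\xi)\delta_e=\widehat\varphi(e^{-1}\xi),\qquad
 \Psi_i(\xi)\delta_e=\widehat\psi_i(e^{-1}\xi).
\end{equation}

{\em ii.} Next we show that the cascade is stationary. Let $\zeta\in Y(b)$ and $[\xi]=[\zeta]$.
Then $\Phi_0(\xi)\hh(\zeta)$ is $1$ if $\xi=\zeta$, and it is $0$ otherwise.
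By \eqref{eq:shift} and induction, the same holds for every $\Phi_n$. Hence
\begin{equation}\label{eq:onZ}
 \Phi_n(\xi)=\Phi_0(\xi)\ \text{ on }\cZ([\xi]),\qquad n\ge0.
\end{equation}
For $n=k+2$ and any $j\ge0$, we have
\begin{equation}\label{eq:product}
 \Phi_{n+j}(\xi)=\Phi_j(a^{-n}\xi)\,M_0([a^{-n}\xi])\cdots M_0([a^{-1}\xi]).
\end{equation}
By Lemma~\ref{lem:capture} and \eqref{eq:onZ}, the right side does not depend on $j$.
Therefore $\Psi_0=\Phi$.

{\em iii.} We now prove orthonormality. For $x\in\cZ(t)$ we have
$\sum_{[\xi]=t}|\Phi_0(\xi)x|^2=\|x\|^2$. For $x\in\ell^2$ we have
$\sum_{as=t}\|M_0(s)x\|^2=\|x\|^2$. Apply \eqref{eq:product} with $j=0$, and group the points $\xi$
according to the class $[a^{-n}\xi]$. With Lemma~\ref{lem:capture}, this gives
\begin{equation}\label{eq:iso}
 \sum_{[\xi]=t}|\Phi(\xi)x|^2=\|x\|^2\qquad\text{for all }t\in T,\ x\in\ell^2 .
\end{equation}
Thus the map sending $F$ to the function $\xi\mapsto\Phi(\xi)F([\xi])$ is an isometry from $L^2(T;\ell^2)$ into
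$L^2(\Gh)$. By \eqref{eq:FT} and \eqref{eq:entries}, it sends the ONB
$\{\chi(\gamma\,\cdot)\delta_e\}$ onto the Fourier transforms of the $\varphi_{u,\gamma}$.
This proves \emph{a}.

It follows that $\widehat V_1$ is the isometric image of $L^2(T;\ell^2)$ under the map
sending $F$ to $q^{-1/2}\Phi(a^{-1}\xi)F([a^{-1}\xi])$. Since
$W(t)(\mm_0(t),\dots,\mm_{q-1}(t))$ is unitary for each $t$, the formula
\[
 F(s)=q^{1/2}\sum_{i=0}^{q-1}M_i(s)F_i(as)
\]
defines a unitary map from $L^2(T;\ell^2)^q$ onto $L^2(T;\ell^2)$. The composite of the two maps sends
$(F_i)$ to $\sum_i\Psi_i(\xi)F_i([\xi])$. As $\Psi_0=\Phi$, we obtain $V_0\subseteq V_1$ and \emph{c}.

{\em iv.} Finally, let $f\in L^2(\Gh)$ vanish outside $Y(b)$, and put
$F(t)=\sum_{[\zeta]=t}f(\zeta)\hh(\zeta)$. Then $F\in L^2(T;\ell^2)$, and
$\Phi(\xi)F([\xi])=f(\xi)$ by part \emph{ii}. On the other hand, $\supp\widehat\varphi\subseteq Y(b')$
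for some $b'$. Hence
\begin{equation}\label{eq:sandwich}
 L^2(Y(bq^j))\subseteq\widehat V_j\subseteq L^2(Y(b'q^j)),\qquad j\in\Z,
\end{equation}
which proves \emph{b}. Since $\psi_i\perp V_0$, the function $\widehat\psi_i$ vanishes where $|\xi|<b$.
Together with part \emph{i}, this proves \emph{d}.
\end{proof}

\section{The number of generators}

\subsection{Decay of wavelets}

For $\xi\in K_S^\times$, put $L(\xi)=\max_{v\in S}\bigl|\log|\xi_v|_v\bigr|$.
By the unit theorem, the map $d\mapsto(\log|d|_v)_{v\in S}$ has finite kernel on $D$, and its image is
a full lattice in $\R^S$.

\begin{lemma}\label{lem:decay}
Let $\psi\in\cS(G)$, and suppose that $\{\psi_{d,\gamma}\}$ is a Bessel system.
Then $\widehat\psi=0$ outside $K_S^\times$, and $|\widehat\psi(\xi)|\le c_\psi e^{-L(\xi)/2}$ on $K_S^\times$.
\end{lemma}

\begin{proof}
By continuity, the inequality of Lemma~\ref{lem:cald} holds at every point. Suppose that $\xi_w=0$.
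Infinitely many elements of $D$ have their components at the places $v\ne w$ in one compact subset of
$\prod_{v\ne w}K_v^\times$. Taking quotients, we find distinct $d_n\in D$ with $d_n^{-1}\xi\to\xi$.
The sum in Lemma~\ref{lem:cald} is then finite only if $\widehat\psi(\xi)=0$.

For the estimate, let $v$ attain the maximum in $L(\xi)$. If $|\xi_v|_v\ge1$, use the rapid decay of $\widehat\psi$.
Otherwise, compare with the point obtained by setting $\xi_v=0$. Use the mean value theorem if $v$ is
archimedean, and local constancy if it is not.
\end{proof}

\subsection{Characterization of the possible numbers}

We use the following consequence of the Baum--Connes conjecture. The conjecture holds for countable
amenable groups by \cite{HK01}, and the statement about traces is then the main theorem of \cite{Luc02}.

\begin{quote}
\emph{Let $\Delta$ be a countable amenable group. The canonical trace of any projection in a matrix algebra
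over $C_r^*(\Delta)$ lies in the subring of $\Q$ generated by the reciprocals of the orders of the finite subgroups
of $\Delta$.}
\end{quote}

\begin{theorem}\label{thm:count}
Let $S$, $E$, $a$, and $q$ be as in Theorem~\ref{thm:MRA}, with $E$ torsion-free, and let $N\ge1$.
There is a set of $N$ wavelet generators for $D$ in $\cS(G)$ if and only if $q-1$ divides $N$.
\end{theorem}

\begin{proof}
{\em i.} Let $\gamma_0,\dots,\gamma_{q-1}$ represent $\Gamma/a\Gamma$. Since
$(\psi_{a,\gamma_i})_{d,\gamma}=\psi_{ad,\,a\gamma+\gamma_i}$, we may replace one generator $\psi$ by the
$q$ functions $\psi_{a,\gamma_i}$ without changing the basis. By Theorem~\ref{thm:MRA}, every multiple
of $q-1$ therefore occurs.

{\em ii.} Conversely, let $\psi_1,\dots,\psi_N\in\cS(G)$ be any set of wavelet generators. We work in $L^2(\Gh)$.
Let $Q_j$ be the projection onto the closed span of the basis elements with $|d|=q^j$, and let
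$P=\sum_{j<0}Q_j$. The solvable group $\Delta=\Gamma\rtimes E$ acts by the operators
$f(\xi)\mapsto\chi(\gamma\xi)f(u^{-1}\xi)$. For $j\ge0$, the space $\ran Q_j$ has an ONB consisting of $Nq^j$ free
$\Delta$-orbits. In particular, $P=1-\sum_{j\ge0}Q_j$ commutes with $\Delta$. We shall compare
$\ran P$ with the MRA of Theorem~\ref{thm:MRA}.

{\em iii.} For a function $f$ on $\Gh$, consider the map from $L^2(T;\ell^2)$ to $L^2(\Gh)$ that sends
$F$ to $\sum_uf(u^{-1}\xi)F([\xi])(u)$. By Schur's test, the square of its norm is at most
\[
 \Bigl(\sup_\xi\sum_{u\in E}|f(u^{-1}\xi)|\Bigr)\Bigl(\sup_\xi\sum_{\lambda\in\Lambda}|f(\xi+\lambda)|\Bigr).
\]
Let $f$ be the restriction of $\widehat\psi_i$ to the set $A_j=\{\xi:|\xi|\le q^{-j}\text{ or }|\xi|\ge q^j\}$, where $j\ge0$.
The second factor is bounded, as $\widehat\psi_i\in\cS(\Gh)$. On $A_j$ we have $L(\xi)\ge j\log q/\#S$, and
the lattice sum $\sum_ue^{-L(u^{-1}\xi)/4}$ is bounded in $\xi$. By Lemma~\ref{lem:decay}, the first factor
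therefore decays exponentially in $j$. Hence there are $c',\sigma>0$ with
\begin{equation}\label{eq:tails}
 \|\one_{A_j}Q_0\|\le c'q^{-\sigma j},\qquad j\ge0.
\end{equation}

Let $P'$ be the projection onto $\widehat V_J$, where $J\ge0$. By \eqref{eq:sandwich} and the dilates of
\eqref{eq:tails}, we can fix $J$ so large that
\begin{equation}\label{eq:close}
 \|(1-P')P\|\le\tfrac12,\qquad\text{and then}\qquad\sum_{j\ge0}\|P'Q_j\|<\infty .
\end{equation}
The space $\widehat V_J$ has an ONB of $q^J$ free $\Delta$-orbits, with generators in $C_c^\infty(Y)$.
We use it to identify $\widehat V_J$ with a sum of $q^J$ copies of $\ell^2(\Delta)$. On this space, consider the operator
\[
 R=P'PP'=1-\sum_{j\ge0}P'Q_jP' .
\]

{\em iv.} We claim that $R$ is a matrix over $C_r^*(\Delta)$, acting on the right.
By \eqref{eq:close}, it suffices to prove this for each $P'Q_jP'$.
That operator is $\Theta\Theta^*$, where $\Theta$ is the finite matrix of convolution operators formed from the inner products
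between the orbits of the generators $f$ of $\ran Q_j$ and the generators $g$ of $\widehat V_J$.
Under the identification $C_r^*(\Gamma)=C(T)$, the entry of $\Theta$ for the pair $f,g$ is $\sum_{u\in E}F_u\,u$, where
\[
 F_u([\xi])=\sum_{\lambda\in\Lambda}f(u^{-1}(\xi+\lambda))\,\overline{g(\xi+\lambda)} .
\]
Each $F_u$ is continuous. Since $\supp g$ is a compact subset of $Y$, Lemma~\ref{lem:decay} bounds
$\|F_u\|_\infty$ by a constant times $\exp(-\frac12\max_{v\ne v_1}|\log|u|_v|)$. This is summable over $E$ by the
unit theorem, and the claim follows.

{\em v.} By \eqref{eq:close}, $P'$ is bounded below on $\ran P$, and the spectrum of $R$ lies in
$\{0\}\cup[3/4,1]$. The projection $r$ onto $\ran R=P'(\ran P)$ is thus a continuous function of $R$.
So $r$ is also a matrix over $C_r^*(\Delta)$. Its trace $\tau$ is the von Neumann dimension of
$\ran P$ over $\Delta$, which is therefore finite.

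Dilation by $a$ carries $\ran P$ onto $\ran(P+Q_0)$. It conjugates $\Delta$ onto
$a^{-1}\Gamma\rtimes E$, which contains $\Delta$ with index $q$. Hence $\ran(P+Q_0)$ has dimension $q\tau$ over $\Delta$.
Since $\ran Q_0$ has dimension $N$, we obtain
\[
 \tau=N/(q-1).
\]
As $E$ is torsion-free, every finite subgroup of $\Delta$ lies in $\Gamma$. If $K$ is a number field, the
quoted theorem gives $\tau\in\Z$. If $K$ has characteristic $p$, it gives $\tau\in\Z[1/p]$, while $q$ is a power of $p$.
In both cases, $q-1$ divides $N$.
\end{proof}

\section{Infinitely many places}\label{sec:inf}

For a non-archimedean place $v$, let $\OO_v$ be the valuation ring and $q_v$ the order of its residue field.
Sums of $1/q_v$ run over the non-archimedean places in $S$.
Part \emph{b} below reflects the fact that the ideles are a null set in the adeles, which is also the source of the
phenomena in \cite{BC95} and \cite{BSV03}. Part \emph{c} uses the method of wavelet sets, as in \cite{DLS97} and \cite{BB04}.

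\begin{theorem}\label{thm:infinite}
Let $S$ be infinite.

\emph{a.} If $\psi_1,\dots,\psi_N\in\cS(G)$ and $D$ is any countable subgroup of $K_S^\times$, then
$\{(\psi_i)_{d,\gamma}\}$ is not a frame for $L^2(G)$.

\emph{b.} If $\sum1/q_v=\infty$ and $D\supseteq\OO_S^\times$, then $\{\psi_{d,\gamma}\}$ is not a Bessel system
for any nonzero $\psi\in L^2(G)$.

\emph{c.} If $\sum1/q_v<\infty$, and $D$ is generated by $\OO_S^\times$ and one $a\in K_S^\times$ with $|a|>1$, then
there is a measurable $\Omega\subseteq\Gh$ such that $\check\one_\Omega$ is a single wavelet generator for $D$.
\end{theorem}

\begin{proof}
{\em a.} There is a non-archimedean $v\in S$ at which every $\widehat\psi_i$ has the tensor factor $\one_{\OO_v}$.
Fix a unit vector $F$ in the remaining variables, and define $f_y$ by $\widehat f_y=F\otimes\one_{y+\OO_v}$, for $y\in K_v$.
Let $|y|_v>1$. By \eqref{eq:FT}, $|\langle f_y,(\psi_i)_{d,\gamma}\rangle|$ is zero if $|d_v|_v<|y|_v$, and it equals
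$|\langle f_0,(\psi_i)_{d,\gamma}\rangle|$ otherwise. If the system is Bessel, the frame sum for $f_y$ is thus a tail of the
convergent frame sum for $f_0$. It tends to $0$ as $y\to\infty$, although $\|f_y\|=\|f_0\|$.

{\em b.} Let $H=\{\xi:|\xi_v|_v\le1\text{ for all }v\}$, and fix $v_0\in S$. Choose $c_0$ so that every number in $(0,1)$
can be moved into $[1,c_0]$ by multiplying by some $|y|_{v_0}$. Choose a compact set $X\subseteq K_S^\times$ whose
$\OO_S^\times$-translates cover $\{x:1\le|x|\le c_0\}$.

By the Borel--Cantelli lemma, almost every $\xi$ has no zero coordinate and satisfies $|\xi_v|_v<1$ for infinitely many $v$.
Fix such a $\xi$. For a large finite set $S'\subseteq S$, let $x$ agree with $\xi$ on $S'$ and equal $1$ elsewhere, so that $|x|<1$.
Enlarge $x_{v_0}$ until $1\le|x|\le c_0$. Then $\xi\in xH$, and $ux\in X$ for some unit $u$. Hence $u\xi\in XH$.
As $S'$ grows, $x$ leaves every compact subset of $K_S^\times$. So $u\xi\in XH$ for infinitely many units $u$.

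Suppose that the system has Bessel bound $A$, and let $F=\{|\widehat\psi|>\varepsilon\}$. By Lemma~\ref{lem:cald},
\[
 \int_F\#\{u:u\xi\in XH\}\,d\xi=\int_{XH}\sum_u\one_F(u^{-1}\xi)\,d\xi\le A\varepsilon^{-2}\nu(XH)<\infty .
\]
Thus $\nu(F)=0$ for every $\varepsilon>0$, and $\psi=0$.

{\em c.} Now the Borel--Cantelli lemma shows that $K_S^\times$ has null complement in $\Gh$. The group $D$ is discrete and
cocompact in $K_S^\times$, and so it has a relatively compact Borel fundamental domain $F$. By \eqref{eq:prod},
the fundamental domain $\Omega_1=a^{-j}F$ injects into $T$ when $j$ is large.

Next let $f\in L^1(\Gh)$, and consider its periodizations $|a|^{-j}\sum_{\lambda}f(a^{-j}(\xi+\lambda))$.
They converge to $\int f$ in $L^1(T)$ as $j\to\infty$. Indeed, if the Fourier transform of $f$ has compact support, then
the product formula shows that all their nonconstant Fourier coefficients vanish for large $j$. Such $f$ are dense in $L^1(\Gh)$.
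Therefore, if $\nu(F')>0$, the measure of $[a^jF']$ tends to $1$.

Split $F$ into sets $F_n$ of positive measure, and choose $j_n$ so that $[a^{j_n}F_n]$ has measure greater than $1-1/n$.
The union of the sets $a^{j_n}F_n$ has disjoint $D$-dilates, and it maps onto $T$ up to a null set.
It therefore contains a fundamental domain $\Omega_2$ for $\Lambda$, up to a null set.

Discard a null set invariant under $D$ and $\Lambda$. Regard each remaining point as an edge joining its $D$-orbit to its
$\Lambda$-coset. Then $\Omega_1$ defines an injection from orbits to cosets, and $\Omega_2$ defines an injection from cosets to orbits.
The Cantor--Bernstein construction yields a measurable set $\Omega\subseteq\Omega_1\cup\Omega_2$ that is a fundamental domain
for both groups. By \eqref{eq:FT}, the elements of the system of $\check\one_\Omega$ with fixed $d$ give an ONB for $L^2(d\Omega)$.
The sets $d\Omega$ tile $\Gh$, which completes the proof.
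\end{proof}

\section{Examples of sets of wavelet generators}\label{sec:ex}

\subsection{A single wavelet on $\R\times\Q_p$}

Let $p$ be an odd prime. Take $K=\Q$, $S=\{\infty,p\}$, $E=\{p^k:k\in\Z\}$, and $a=2$, so that $q=2$.
Theorem~\ref{thm:MRA} gives one function $\psi\in\cS(\R\times\Q_p)$ for which
\[
 \{2^{j/2}\psi(2^jp^kx-\gamma):j,k\in\Z,\ \gamma\in\Z[1/p]\}
\]
is an ONB. It is a Schwartz function of the real variable, and it is locally constant with compact support in the
$p$-adic variable. No element $2p^k$ expands both coordinates. The same conclusion holds for any finite set of odd primes
in place of $p$.

\subsection{A single wavelet on $\R^2$ with a hyperbolic symmetry}

Take $K=\Q(\sqrt2)$, let $S$ consist of the two real places, let $E$ be generated by $1+\sqrt2$, and let $a=\sqrt2$.
In the basis $1,\sqrt2$ of $\OO_S$, the elements $a$ and $1+\sqrt2$ act by the matrices
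\[
 A_1=\begin{pmatrix}0&2\\1&0\end{pmatrix},\qquad A_2=\begin{pmatrix}1&2\\1&1\end{pmatrix}.
\]
Hence there is a single band-limited Schwartz function $\psi$ on $\R^2$ such that
\[
 \{2^{j/2}\psi(A_1^jA_2^kx-n):j,k\in\Z,\ n\in\Z^2\}
\]
is an ONB. It comes from an MRA whose scaling function is also Schwartz, in contrast with the situation for shears \cite{Hou12}.
If $a=2$ is used instead, then $q=4$. By Theorem~\ref{thm:count}, the possible numbers of Schwartz generators are then exactly
$3,6,9,\dots$.

\subsection{The semilocal adele class space}

Let $S$ be finite and $E=\OO_S^\times$. The Hilbert space of the semilocal trace formula in \cite{Con99} is
$L^2(K_S^\times/E)$, with the measure induced by additive Haar measure. For $f\in C_c(K_S^\times)$, put
$\Sigma f(\xi)=\sum_{u\in E}f(u\xi)$.

\begin{proposition}
Let $\psi_1,\dots,\psi_{q-1}$ be as in Theorem~\ref{thm:MRA}, and let $f_{i,j,\gamma}$ be the Fourier transform of
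$(\psi_i)_{a^j,\gamma}$. The functions $\Sigma f_{i,j,\gamma}$, for $1\le i<q$, $j\in\Z$, and $\gamma\in\Gamma$,
form an ONB for $L^2(K_S^\times/E)$. Each of them is smooth and has compact support.
\end{proposition}

\begin{proof}
Unfolding gives $\langle\Sigma f,\Sigma g\rangle=\sum_u\langle f,g(u\,\cdot)\rangle$, which proves orthonormality.
For completeness, expand $f\in C_c(K_S^\times)$ in the Fourier transforms of the wavelet basis. By Theorem~\ref{thm:MRA}d, only finitely many
$d\in D$ occur. Thus all the partial sums are supported in one compact subset of $K_S^\times$, and $\Sigma$ is bounded on the
$L^2$ space of that set. So $\Sigma f$ lies in the closed span of the $\Sigma f_{i,j,\gamma}$.
The functions $\Sigma f$ are dense in $L^2(K_S^\times/E)$.
\end{proof}

\end{document}
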